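# Stable solitons above the $\mathcal{PT}$-symmetry breaking threshold in $\chi^{(2)}$ media with a localized potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quadratic solitons in a localized $\mathcal{PT}$-symmetric potential of the Scarf II type. We prove that solitons with a large propagation constant $b$ exist at every strength of gain and loss. At large negative mismatch $q$, such a soliton acts on slow radiation as a repulsive point barrier of strength $2b^{3/2}/|q|$. Consequently, in the window $|q|^{2/3}\ll b\ll|q|$ its spectral stability is decided by the amplifying half of the potential, closed by a hard wall. This yields stable solitons well inside the broken phase, and the exponent $2/3$ is sharp. For the potential of depth $1/2$, whose symmetry breaks at the gain parameter $\alpha=1.5$, there is a single stability threshold $\alpha_*$, and $2.58<\alpha_*<3$. Above it, the high-power solitons are also unstable at every fixed mismatch. All results are analytical.

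## I. Introduction

A $\mathcal{PT}$-symmetric Hamiltonian can keep a real spectrum up to a finite strength of gain and loss [1]. Optical media with this symmetry support families of solitons [2,3]. Above the symmetry breaking threshold the zero field is unstable, yet a soliton may still be stable. This has been found, numerically or by formal expansions, in several Kerr models [4].

For quadratic media with a localized potential the problem was posed by Moreira, Abdullaev, Konotop and Yulin [5]. They computed a branch that bifurcates from the linear mode of the second harmonic and persists above the threshold $\alpha_{cr}$. They also reported stable solutions at gains well beyond $\alpha_{cr}$. Related studies treat periodic potentials, special exact solutions and couplers [6]. To our knowledge, stability above the threshold has not been proved for this model, nor has its limit in gain been determined.

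In the present paper we solve both problems for narrow solitons at large mismatch. The mechanism combines three known facts. The Kerr soliton is transparent to radiation [7]. Pelinovsky, Sipe and Yang showed that the first $\chi^{(2)}$ correction to it produces no internal mode [8]. Finally, a shrinking scalar potential tends to a point interaction or to a hard wall, depending on its zero-energy resonance [9]. We show that a sufficiently narrow quadratic soliton separates the gain from the loss in this way, and we control all the remaining spectrum.

Section II gives the model and the results. The solitons are constructed in Section III, and the half-line problem is solved in Section IV. Sections V and VI treat the edge of the continuous spectrum and the stability.

## II. Statement of the problem

The system of Ref. [5] reads

$$
\begin{aligned}
&i\partial_\zeta u_1+\partial_\xi^2u_1+P(\xi)u_1+2\bar u_1u_2=0,\\
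&i\partial_\zeta u_2+\tfrac12\partial_\xi^2u_2+2[U(\xi)+q]u_2+u_1^2=0,
\end{aligned}\tag{1}
$$

where

$$P=U+iW,\qquad U=V\operatorname{sech}^2\xi,\qquad W=g\tanh\xi\operatorname{sech}\xi,\qquad g=\alpha V .$$

We fix $\alpha\ge0$, so that the gain is located at $\xi<0$. We also fix $0<V\le1/2$, the range in which the second-harmonic branch was studied in [5]. Put

$$A=\sqrt{g+V+1/4},\qquad B=\sqrt{g-V-1/4}.$$

For $g>\max(V+\frac14,\frac34-V)=:\alpha_{cr}V$, the operator $-\partial_\xi^2-P$ has the complex eigenvalues $\kappa^2$ with [10]

$$\kappa=\pm B/2+i(A-1)/2. \tag{2}$$

For $V\ge1/4$ this is the usual threshold $\alpha_{cr}=1+1/(4V)$.

We look for solitons $u_1=b(2\gamma)^{-1/2}\phi(x)e^{ib\zeta}$, $u_2=b\psi(x)e^{2ib\zeta}$, and use the notation

$$x=\frac\xi\varepsilon,\qquad\varepsilon=b^{-1/2},\qquad\gamma=\frac{b}{4(b-q)},\qquad\Gamma=\frac{8\gamma}{\varepsilon}=\frac{2b^{3/2}}{b-q}.$$

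Let $P_\varepsilon(x)=\varepsilon^2P(\varepsilon x)$, and define $U_\varepsilon$, $W_\varepsilon$ likewise. With

$$R_\pm(\lambda)=(1\mp2\gamma\lambda-\gamma\partial_x^2-4\gamma U_\varepsilon)^{-1},\qquad R=R_\pm(0),$$

the stationary problem becomes

$$-\phi''+\phi-P_\varepsilon\phi=2\bar\phi\psi,\qquad\psi=R\phi^2. \tag{3}$$

Add $pe^{-i\lambda b\zeta}+\bar me^{i\bar\lambda b\zeta}$ to $\phi$, and a similar term with amplitudes $s,t$ to $\psi$. Linearization gives

$$
\begin{aligned}
-p''+(1-\lambda-P_\varepsilon)p-2\psi m-2\bar\phi s&=0, & s&=2R_+(\phi p),\\
-m''+(1+\lambda-\bar P_\varepsilon)m-2\bar\psi p-2\phi t&=0, & t&=2R_-(\bar\phi m).
\end{aligned}\tag{4}
$$

We abbreviate (4) as $\mathcal L(\lambda)y=0$, with $y=(p,m)$. The essential spectrum is real. A soliton is called *stable* if (4) has no eigenvalue with $\operatorname{Im}\lambda>0$.

Let $f_\pm(\xi,\kappa)$ solve $f''+[\kappa^2+P(\pm\xi)]f=0$ for $\xi\geq0$, with $f\sim e^{i\kappa\xi}$ at infinity. We write $f_\pm(\kappa)$ and $f'_\pm(\kappa)$ for the values of these Jost solutions and of their $\xi$-derivatives at $\xi=0$. They are analytic for $\operatorname{Im}\kappa>-1/2$, and $f_+(\kappa)=\overline{f_-(-\bar\kappa)}$. For large $\kappa$ in the closed upper half-plane, $f_\pm\to1$ and $f_\pm'=i\kappa+O(1)$.

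We call $\alpha$ *subcritical* if $f_-$ has no zero with $\operatorname{Im}\kappa\ge0$. We call it *supercritical* if $f_-$ has a zero with $\operatorname{Im}\kappa>0$, that is, if the amplifying half-line with a hard wall has a bound state. The results are as follows.

**(i) Existence.** *For every $\alpha$ there is $b_0$ such that (3) has a localized $\mathcal{PT}$-symmetric solution for all $b\ge b_0$ and $q\le b/2$. It differs by $O(1/b)$ from the positive soliton of the uniform medium.* The statements below refer to these solitons.

**(ii) Threshold.** *There is $\alpha_1>1/V>\alpha_{cr}$, given by Eq. (13), such that every $\alpha\le\alpha_1$ is subcritical. Every $\alpha\ge2/V-1$ is supercritical, and only finitely many $\alpha$ are neither. For $V=1/2$ there is $\alpha_*\in(2.58,3)$ such that all $\alpha<\alpha_*$ are subcritical and all $\alpha>\alpha_*$ are supercritical.*

**(iii) Stability window.** *There is $K=K(V,\alpha)$ such that the solitons with*

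$$q<0,\qquad K|q|^{2/3}\le b\le|q|/K \tag{5}$$

*are stable if $\alpha$ is subcritical and unstable if $\alpha$ is supercritical. If $\alpha>\alpha_{cr}$, those with $q<0$ and $K\le b\le|q|^{2/3}/K$ are unstable.*

**(iv) Fixed mismatch.** *If $\alpha$ is supercritical, then for each fixed real $q$ the solitons are unstable for all sufficiently large $b$.*

Statement (iii) is the main result. It follows from a law that also covers the crossover. The function

$$D_\Gamma=\frac{f_+'f_-+f_+f_-'-\Gamma f_+f_-}{1+\Gamma},\qquad D_\infty=-f_+f_-,$$

vanishes at $\kappa$, $\operatorname{Im}\kappa>0$, exactly when $\kappa^2$ is an eigenvalue of $-\partial_\xi^2-P+\Gamma\delta(\xi)$.

**(v) Effective barrier.** *Let $\varepsilon\to0$, $\gamma\to0$ and $\Gamma\to\Gamma_0\in[0,\infty]$ along a sequence. Each zero $\kappa$ of $D_{\Gamma_0}$ with $\operatorname{Im}\kappa>0$ produces an eigenvalue with $b\lambda=b+\kappa^2+o(1)$. If all zeros with $\operatorname{Im}\kappa\ge0$ are simple and lie on the positive imaginary axis, the solitons are eventually stable.*

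Indeed, as $K\to\infty$, both $\varepsilon$ and $\gamma$ tend to zero in the two regions of (iii). In the first region $\Gamma\to\infty$. In the second $\Gamma\to0$, and (2) applies.

## III. Narrow solitons at arbitrary gain and loss

Let $H^n_\nu$ be the space with norm $\|\cosh(\nu x)y\|_{H^n}$ for $\nu\ge0$, and with the reciprocal weight for $\nu<0$. At $\varepsilon=0$, $R$ is the convolution with $e^{-|x|/\sqrt\gamma}/(2\sqrt\gamma)$, and $R-1=\gamma R\partial_x^2$. Hence, for $|\nu|\le1/2$ and $0\le\gamma\le1/2$, it is uniformly bounded on $H^n_\nu$. As a map $H^2_\nu\to H^0_\nu$ it is norm continuous in $\gamma$. The term $U_\varepsilon$ changes it by $O(\gamma\varepsilon^2)$.

For $\varepsilon=0$ and $\gamma>0$, the pair $(v,w)=(2\phi/\sqrt\gamma,2\psi)$ solves

$$-v''+v=vw,\qquad -w''+w/\gamma=v^2/2.$$

This system has exactly one positive even localized solution, and the kernel of its real linearization is spanned by the derivative of that solution [11]. We denote it by $(\phi_\gamma,\psi_\gamma)$. At $\gamma=0$ we have $\phi_0=\operatorname{sech}x$, with the same nondegeneracy.

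As is usual for such problems [12], we solve (3) in the real subspace of $H^2_{1/2}$ on which $\phi(-x)=\bar\phi(x)$. At $\varepsilon=0$ the linearization acts on the even real part by $L_+$ and on the odd imaginary part by $L_-$, where

$$L_\pm=-\partial_x^2+1\mp2\psi_\gamma-4\phi_\gamma R\phi_\gamma .$$

Both operators are Fredholm of index zero, and the kernel of $L_+$ is odd. Since $L_-\phi_\gamma=0$ and $R$ has a positive kernel, the Perron–Frobenius theorem gives $L_-\ge0$ and $\ker L_-=\operatorname{span}\phi_\gamma$, which is even. So the linearization is invertible on our subspace.

The local continuation of $\phi_\gamma$ in $\gamma$ remains the ground state of $-\partial_x^2-2\psi$ and is therefore positive. By uniqueness, $\phi_\gamma$ is continuous on $[0,1/2]$ and smooth for $\gamma>0$. The implicit function theorem thus applies uniformly in $\gamma$. Using (3) once more for regularity, we obtain

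$$(\phi,\psi)=(\phi_\gamma,\psi_\gamma)+O(\varepsilon^2)\quad\text{in }H^3_{1/2}. \tag{6}$$

This proves (i).

We shall also need the first order in $\gamma$. Write $S=\operatorname{sech}^2x$ and $T=\tanh x$. The correction to $\phi_0$ solves $(-\partial_x^2+1-6S)\phi^{(1)}=2\phi_0S''$, and $\psi^{(1)}=2\phi_0\phi^{(1)}+S''$. Therefore

$$\phi_\gamma=\phi_0+2\gamma\phi_0T^2+o(\gamma),\qquad\psi_\gamma=S+\gamma(8S-10S^2)+o(\gamma). \tag{7}$$

## IV. Linear modes of the amplifying half-line

Here we prove (ii). We write $f=f_-$, so that $f''+(\kappa^2+U-iW)f=0$. If $f(\kappa)$ or $f'(\kappa)$ vanishes with $\operatorname{Im}\kappa>0$, then $\operatorname{Im}\kappa^2\int|f|^2=\int W|f|^2$. For $g>0$, such zeros therefore lie in the open first quadrant.

For $g=0$ and any $V<2$, $f$ has no zero with $\operatorname{Im}\kappa\ge0$. On the imaginary axis this follows by Sturm comparison with $\tanh\xi$, which solves $f''+2\operatorname{sech}^2\xi\,f=0$. Elsewhere it follows from self-adjointness and conservation of the current. As $g$ grows, zeros can enter or leave the upper half-plane only through the real axis.

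### A. Intensity and current

For real $\kappa$, the intensity $\rho=|f|^2$ and the current $j=\operatorname{Im}(\bar ff')$ obey

$$j'=W\rho,\qquad\rho'''+4(\kappa^2+U)\rho'+2U'\rho=4Wj .$$

The function $e^{-i\kappa\xi}f$ is analytic in $e^{-\xi}$ in the unit disk. Hence $\rho$ is analytic in $z=\operatorname{sech}\xi$ for $|z|<1$. Substituting

$$\rho=\sum_{n\geq0} c_nz^n,\qquad j=\kappa-g\int_0^z\rho\,dz, \tag{8}$$

we find $c_0=1$, $c_1=-4g\kappa/(1+4\kappa^2)$, and

$$c_{n+1}=a_nc_{n-1},\qquad a_n=\frac{n^4-(1+4V)n^2+4g^2}{n(n+1)[(n+1)^2+4\kappa^2]}. \tag{9}$$

The numerator equals $[n^2-(A+iB)^2][n^2-(A-iB)^2]$. By the products of Euler and Wallis, $n^{3/2}c_n$ tends along even and odd $n$, respectively, to

$$C_e=\sqrt{\frac2\pi}\,\kappa\,\frac{\cosh\pi B+\cos\pi A}{\sinh\pi\kappa},\qquad C_o=-\sqrt{\frac2\pi}\,\kappa\,\frac{\cosh\pi B-\cos\pi A}{\cosh\pi\kappa}. \tag{10}$$

Now $\rho'=-\sqrt{1-z^2}\sum nc_nz^n$, and $\sum n^{-1/2}z^n\sim\sqrt{\pi/(1-z)}$ as $z\to1$. Thus, at $\xi=0$,

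$$\rho'(0)=-\sqrt{\frac\pi2}(C_e+C_o)=-\frac{2\kappa}{\sinh2\pi\kappa}\left(e^{\pi\kappa}\cos\pi A+e^{-\pi\kappa}\cosh\pi B\right). \tag{11}$$

The same combination occurs in the known reflection amplitude of the Scarf II potential [13].

Let $g>1$, so that $B$ is real. If $\cos\pi A\ge0$, then $\rho'(0)<0$ for all $\kappa$. Otherwise $\rho'(0)$ passes from negative to positive values through a simple zero at

$$\kappa_g=\frac1{2\pi}\ln\frac{\cosh\pi B}{-\cos\pi A}. \tag{12}$$

Since $\rho'=2\operatorname{Re}(\bar ff')$, a real zero of $f$ or $f'$ must be simple and equal to $\kappa_g$.

On $1\le g<2-V$ the function $\kappa_g$ increases to infinity. At $g=1$ the fraction in (12) is less than $16<e^\pi$. We may therefore define $\alpha_1$ by

$$\kappa_g=1/2\quad\text{at}\quad g=\alpha_1V\in(1,2-V). \tag{13}$$

For $V=1/2$ and $g=1.29$ one has $\cosh\pi B<5.09$ and $-\cos\pi A>0.223$. Their ratio is less than $e^\pi$, so $\alpha_1>2.58$.

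### B. Weak gain

Suppose that $0<g<2-V$ and that $f$ has a real zero $\kappa$. Then $\rho$, $\rho'$ and $j$ vanish at $\xi=0$. In particular $\kappa=g\int_0^1\rho\,dz>0$.

Since $a_n>0$ for $n\ge2$, the odd coefficients are negative and $C_o<0$. By (11), $C_e=-C_o$. So the even coefficients are positive, and $r_n=|c_{n+1}/c_n|$ tends to $1$.

The sequence $a_n$ increases for $n\ge3$. It suffices to check this at $\kappa=0$, where $da_n/dn$ has the sign of

$$3n^4+(1+4V)n^2(2n-1)-4g^2(4n+1).$$

This is positive for $n\ge3$ and $g\le2$. Hence $r_{n+2}/r_n=a_{n+2}/a_{n+1}>1$, and so $r_n<1$, for all $n\ge2$. The alternating series (8) then gives

$$1-|c_1|z<\rho<1-|c_1|z+c_2z^2,\qquad0<z\le1. \tag{14}$$

At $z=1$ we get $1<|c_1|\le g$. Integrating the positive part of the lower bound, we get

$$\kappa>\frac g{2|c_1|}=\frac{1+4\kappa^2}{8\kappa},\qquad\text{that is,}\qquad\kappa>\frac12 .$$

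So $g>1$ and $\kappa_g>1/2$, which means $\alpha>\alpha_1$. Consequently every $\alpha\le\alpha_1$ is subcritical.

The analytic function $g\mapsto f(\kappa_g)$ tends to $1$ as $g\to2-V$. Real zeros therefore occur for only finitely many $g<2-V$.

### C. Strong gain

Let $g\ge2-V$, and suppose that $f$ has no zero with $\operatorname{Im}\kappa>0$. With $Q=U-iW$, the Riccati equation for $M=f'/f$ gives

$$M=i\kappa-\frac Q{2i\kappa}+\frac{Q'}{(2i\kappa)^2}-\frac{Q''+Q^2}{(2i\kappa)^3}+\frac{Q'''+4QQ'}{(2i\kappa)^4}+O(\kappa^{-5}),$$

uniformly for large $\kappa$ in the closed upper half-plane. At $\xi=0$ this reads $M=i\kappa+i\sum_{n=0}^3d_n\kappa^{-n-1}+O(\kappa^{-5})$, where

$$d_0=\frac V2,\qquad d_1=\frac g4,\qquad d_2=\frac{2V-V^2}8,\qquad d_3=\frac{g(5-4V)}{16}.$$

On the real axis $\operatorname{Re}M=\rho'(0)/(2\rho(0))$.

If $\cos\pi A\ge0$, closing the contour by a large semicircle gives $\int\operatorname{Re}M\,d\kappa=\pi d_0>0$. This contradicts $\rho'(0)<0$.

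If $\cos\pi A<0$, then $A>5/2$, $g>11/2$ and $\kappa_g>0$. The function $H=(\kappa-\kappa_g)(M-i\kappa)$ is analytic in the closed upper half-plane, and $\operatorname{Re}H\ge0$ on the real axis. The same contour gives

$$\mu_n:=\frac1\pi\int\kappa^n\operatorname{Re}H\,d\kappa=d_{n+1}-\kappa_gd_n,\qquad n=0,1,2 .$$

By the Cauchy–Schwarz inequality, $\mu_1^2\le\mu_0\mu_2\le d_1d_3$. Hence

$$\kappa_g\le\sqrt{5/4-V}+V/g<1.12-V/4 .$$

On the other hand, (12) gives $\kappa_g\ge B/2-(2\pi)^{-1}\ln|2\cos\pi A|$, with $B^2=A^2-2V-\frac12$. For $A\le8/3$ this is at least $\sqrt{23/16-V/2}$. For $A>8/3$ it is at least $\sqrt{119/72-V/2}-0.111$. Both functions are concave and exceed $1.17-V/5$ at $V=0$ and $V=1/2$, hence also in between. This contradiction shows that every $\alpha\ge2/V-1$ is supercritical.

For later use we note that **if $\alpha$ is supercritical, then $f'$ also has a zero in the upper half-plane**. Suppose it has none. Put $G=-f/f'$ if $\cos\pi A\ge0$, and $G=(\kappa-\kappa_g)f/f'$ otherwise. Then $G$ is bounded and analytic in the upper half-plane. By (11), its real part is positive almost everywhere on the boundary. So $\operatorname{Re}G>0$ inside, and $f$ cannot vanish there.

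### D. The single threshold at $V=1/2$

It remains to show that every real zero with $1.29<g<3/2$ moves upward as $g$ grows. Let $j_0(\kappa,g)$ be the current at $\xi=0$. We first estimate its derivatives at such a zero.

By (14), $\kappa<3/4+c_2/2$, while $c_2<7/[8(1+\kappa^2)]$. Thus $1/2<\kappa<1$. Put

$$l_n=-\partial_\kappa\ln|c_n|,\qquad\beta_n=\frac{8\kappa}{(n+1)^2+4\kappa^2},$$

so that $l_0=0$ and $l_{n+1}=l_{n-1}+\beta_n$. By (10), $l_{n+1}-l_n$ tends along even $n$ to $-\partial_\kappa\ln\tanh\pi\kappa<0$. The sequence $\beta_n$ is convex, and $\kappa<1$. Hence, for even $n\ge2$,

$$l_{n+1}-l_n<\beta_{n+1}-\beta_{n+2}+\dots\le\frac{\beta_n}2\le\frac{\beta_1}{n+1}\le\frac{l_n}{n+1}.$$

Since $r_n<1$, the terms $n$ and $n+1$ of the next series have a positive sum for each even $n\ge2$. Therefore

$$\partial_\kappa j_0=1+g\sum_{n\geq1}\frac{c_nl_n}{n+1}\ge1-\frac{2g^2(4\kappa^2-1)}{(1+4\kappa^2)^2}\ge1-\frac{g^2}4>\frac7{16}.$$

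The Wronskian of $f$ and $\partial_gf$ gives

$$|\partial_gj_0|\le|f'\partial_gf|=\frac1g\Big|\int_0^\infty Wf^2d\xi\Big|\le\frac\kappa g .$$

Let a dot denote $d/dg$, and put $\tau=\tan\pi A$. On our interval $\tau>4$, and

$$g\dot\kappa_g=\frac{g\tanh\pi B}{4B}+\frac{g\tau}{4A}\ge0.42+0.22\tau,\qquad\kappa_g\le\frac{\ln8\tau}{2\pi}<\frac7{16}(0.42+0.22\tau).$$

It follows that $\Phi(g)=j_0(\kappa_g,g)$ satisfies $\dot\Phi>0$ at the zero.

For real $\kappa$ we have $N:=f/f'=[\rho'(0)/2-ij_0]/|f'|^2$. At the zero, $\operatorname{Re}\partial_\kappa N>0$ by (11). Differentiation along $\kappa=\kappa_g$ gives $\partial_gN+\dot\kappa_g\partial_\kappa N=-i\dot\Phi/|f'|^2$. The velocity $-\partial_gN/\partial_\kappa N$ of the zero thus has the imaginary part

$$\dot\Phi\,|f'|^{-2}\operatorname{Re}(1/\partial_\kappa N)>0 .$$

So zeros can only enter the upper half-plane. The threshold $g=\alpha_*/2$ is the smallest root of $\sum c_n=0$ at $\kappa=\kappa_g$ in $(1.29,1.5)$. This completes the proof of (ii).

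## V. Bifurcation of eigenvalues from the edge of the continuous spectrum

Put $\lambda=1+k^2$ and $k=\varepsilon\kappa$ with $\operatorname{Im}k>0$, and let $\eta=\varepsilon+|k|$ be small.

We first describe the matching to the far field. Suppose that $-p''-(k^2+P_\varepsilon)p=h$, with $h\in H^0_{3/8}$. Let $v_0,v_1$ be the homogeneous solutions with the Cauchy data of $1$ and $x$ at the origin. For $x>0$ they differ from $1$ and $x$ by $O(\eta^2e^{x/8})$. Variation of constants gives $p=X_+v_0+Y_+v_1+O(e^{-x/8})$, where

$$X_+=p(0)+\int_0^\infty v_1h\,dx,\qquad Y_+=p'(0)-\int_0^\infty v_0h\,dx .$$

Define $X_-,Y_-$ in the same way after the reflection $x\to-x$. The decaying homogeneous solutions are $f_\pm(\varepsilon x,\kappa)$. Hence $p\in L^2$ if and only if

$$f_\pm(\kappa)Y_\pm=\varepsilon f'_\pm(\kappa)X_\pm . \tag{15}$$

Now regard $\mathcal L(\lambda)$ as a map $H^2_{-1/8}\to H^0_{-1/8}$. By (6), it differs by $O(\eta^2)$ from its value $\mathcal L_\gamma$ at $\varepsilon=k=0$. The operator $\mathcal L_\gamma$ is a compact perturbation of $\operatorname{diag}(-\partial_x^2,-\partial_x^2+2)$, so it has index one in each parity. For any element of $\ker\mathcal L(\lambda)$, the component $m$ decays and $h=2\psi m+2\bar\phi s$ belongs to $H^0_{3/8}$. The eigenfunctions are therefore exactly the kernel elements that satisfy (15).

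### A. Large mismatch

At $\varepsilon=\gamma=0$, system (4) has the solutions [7]

$$\big((T\mp ik)^2,\,-S\big)e^{\pm ikx},\qquad\big(-S,\,(T\mp\sqrt{1+\lambda})^2\big)e^{\pm\sqrt{1+\lambda}\,x}. \tag{16}$$

The first of them and its $k$-derivative at $k=0$ show that $\ker\mathcal L_0$ is spanned by

$$y_e=(T^2,-S),\qquad y_o=(xT^2-2T,-xS).$$

Thus $\mathcal L_0$ is surjective. For small $\gamma$ and $\eta$, the kernel of $\mathcal L(\lambda)$ has a basis close to $y_e,y_o$ and analytic in $\lambda$. For the second basis vector, $Y_\pm=\pm1+o(1)$ and $X_\pm=O(1)$. For the first, $X_\pm=1+o(1)$ and $Y_\pm=Y+O(\eta^2)$, where $Y$ is its asymptotic slope at $\eta=0$.

Green's identity gives $2Y=\langle y_e,(\mathcal L_\gamma-\mathcal L_0)y_e\rangle+o(\gamma)$. We insert (7) and $R_\pm=1+\gamma(\partial_x^2\pm2)+o(\gamma)$. With $(p,m)=(T^2,-S)$, the coefficient of $\gamma$ is

$$\int\Big\{-16ST^2(p^2+m^2)+4\big[(\phi_0p)'^2+(\phi_0m)'^2\big]-8S(p^2-m^2)-4(8S-10S^2)pm\Big\}dx .$$

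The substitution $dT=S\,dx$ makes all four integrands polynomial. The result is

$$\frac{-736+760+560+256}{105}=8 .$$

So $2Y=8\gamma+o(\gamma)$. The positive sign agrees with the absence of an internal mode found in [8].

The determinant of the two conditions (15) is therefore

$$E=\varepsilon\big[f_+'f_-+f_+f_-'-\Gamma f_+f_-+o(1+\Gamma+|\kappa|)\big], \tag{17}$$

uniformly as $\gamma,\eta\to0$. On bounded sets of $\kappa$, $E/[\varepsilon(1+\Gamma)]$ converges to $D_{\Gamma_0}$. Hurwitz's theorem proves the first part of (v).

For large $\kappa$, the bracket in (17) equals $2i\kappa-\Gamma+o(\Gamma+|\kappa|)$. It does not vanish, because $|2i\kappa-\Gamma|^2\ge4|\kappa|^2+\Gamma^2$. Hence, for any sequence of nonreal eigenvalues $\lambda\to1$, the numbers $\kappa$ stay bounded and accumulate only at zeros of $D_{\Gamma_0}$.

### B. Fixed mismatch

For fixed $q$ we have $\gamma=1/4+O(\varepsilon^2)$. Let $\kappa$ vary in a compact subset of the open first quadrant. Then $\mathcal L(\lambda)=\mathcal L_{1/4}+O(\varepsilon^2)$.

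Let $\mathcal N$ be the space, possibly trivial, of exponentially decaying solutions of $\mathcal L_{1/4}y=0$. The operator is symmetric, so $\mathcal N$ is its cokernel. By the index count, its kernel is spanned by $\mathcal N$, one even solution and one odd solution. Each of the last two has $(X_+,Y_+)\ne(0,0)$.

The space $\mathcal N$ does not affect the result. For $y\in\mathcal N$, subtraction of the equations in (4) gives

$$\begin{pmatrix}-\partial_x^2+1+2\psi&-2\phi\\-2\phi&1-\gamma\partial_x^2\end{pmatrix}\begin{pmatrix}p-m\\s-t\end{pmatrix}=\begin{pmatrix}p+m\\2\gamma(s+t)\end{pmatrix}.$$

The matrix is nonnegative, since its Schur complement is $L_-$. Hence

$$\mathcal K(y)=\|p\|_2^2-\|m\|_2^2+2\gamma\big(\|s\|_2^2-\|t\|_2^2\big)\ge0 .$$

Equality forces $p+m=s+t=0$, and then the sum of the equations gives $y=0$. So $\mathcal K$ is positive definite on $\mathcal N$.

For real $\lambda$ the only non-Hermitian terms of $\mathcal L$ are those containing $W_\varepsilon=O(\varepsilon^3|x|)$. Consequently

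$$\operatorname{Im}\langle y,\mathcal L(\lambda)y\rangle=-\varepsilon^2\operatorname{Im}(\kappa^2)\,\mathcal K(y)+O(\varepsilon^3)\|y\|^2,\qquad y\in\mathcal N .$$

In the Lyapunov–Schmidt reduction, the block on $\mathcal N$ thus has an inverse of order $\varepsilon^{-2}$, and its coupling to the other two solutions is $O(\varepsilon^2)$. The solvability conditions determine a bounded component in $\mathcal N$. It follows that $\ker\mathcal L(\lambda)$ is two-dimensional, with a basis analytic in $\kappa$. The data $X_\pm,Y_\pm$ of this basis are those of the even and odd solutions, up to $O(\varepsilon^2)$.

In the determinant of (15), divide by $\varepsilon$ each column whose limiting slope $Y_+$ vanishes. According to whether there are zero, one or two such columns, the limit is a nonzero multiple of

$$f_+f_-,\qquad f_+'f_-+f_+f_-',\qquad\text{or}\qquad f_+'f_-' .$$

For supercritical $\alpha$, each of these functions has a zero in the open first quadrant. This holds by definition for the first, by (2) for the second, and by Section IV C for the third. Hurwitz's theorem proves (iv).

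## VI. Stability of the localized solutions

We now prove the second part of (v). The maps $y(x)\to\bar y(-x)$ and $(p,m)(x)\to(m,p)(-x)$ send $\lambda$ to $\bar\lambda$ and to $-\lambda$. If the statement fails, there is thus a subsequence with eigenvalues such that $\operatorname{Im}\lambda>0$ and $\operatorname{Re}\lambda\ge0$. We pass to further subsequences without comment.

Multiply the four differential equations in (4) by the conjugate amplitudes and take imaginary parts. The $p$–$s$ and $m$–$t$ couplings cancel, which leaves

$$\operatorname{Im}\lambda\le2\|\psi\|_\infty+\|W_\varepsilon\|_\infty.$$

So either $\lambda$ converges or $\operatorname{Re}\lambda\to\infty$. We shall often use $\|P_\varepsilon\|_1=O(\varepsilon)$, together with the kernel $ie^{ik|x-x'|}/(2k)$ of $(-\partial_x^2-k^2)^{-1}$, which is bounded by $1/(2|k|)$.

### A. Finite nonzero limits

The case $\lambda\to1$ is excluded by Section V A. Indeed, near a simple imaginary zero of $D_{\Gamma_0}$ there is exactly one eigenvalue, and by symmetry it is real.

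If $\lambda\to\lambda_0\ne0,1$, normalize by $\|p\|_\infty+\|m\|_\infty=1$ and write (4) as integral equations. Apart from the terms with $P_\varepsilon$, the sources decay exponentially, uniformly along the sequence. By compactness, $y$ converges locally to a solution of the problem with $\varepsilon=\gamma=0$, and the sources converge in $L^1$. The normalization makes this solution nonzero. At both infinities its component $p$ is outgoing or decaying, and $m$ decays.

No such solution exists. The four solutions (16) form a basis, and each behaves at both ends as the same free wave, with nonzero coefficients.

### B. The neighborhood of zero

Let $e_1=(\phi,-\bar\phi)$ and $e_2=(\phi',\bar\phi')$. In the limit $\varepsilon=\gamma=0$ they span the kernel of the self-adjoint operator $\mathcal L(0)$. Their orthogonal complement can therefore be eliminated for $\lambda$ in a fixed small disk. The eigenvalues in the disk are the zeros of $\det Z(\lambda)$, where

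$$Z_{ij}=\langle e_i,\mathcal Le_j\rangle-\langle\mathcal L^*e_i,\mathcal G\mathcal Le_j\rangle$$

and $\mathcal G$ is the inverse of the compression of $\mathcal L$ to that complement.

The second symmetry above changes the sign of both $e_j$, so $Z$ is even in $\lambda$. Since $\mathcal L(0)e_1=0$, the first column of $Z(0)$ vanishes. Thus $\det Z=\lambda^2\Delta(\lambda^2)$, with $\Delta$ analytic.

At $\varepsilon=\gamma=0$, the identities $L_+(\phi_0+x\phi_0')=-2\phi_0$ and $L_-(x\phi_0)=-2\phi_0'$ give

$$Z=\lambda^2\operatorname{diag}(1,-1)+O(\lambda^4).$$

So $\Delta$ has just one zero near the origin. This zero is real by symmetry, and it equals $[1+o(1)]\Delta(0)$.

Differentiation of (3) shows that the components of $\mathcal L(0)e_2$ are $P_\varepsilon'\phi+8\gamma\bar\phi R(U_\varepsilon'\psi)$ and its conjugate. Hence $\mathcal L(0)e_2$, $\mathcal L(0)^*e_2$ and $Z_{12}(0)$ are $O(\varepsilon^3)$. Using $\operatorname{Im}\phi=O(\varepsilon^2)$, we find

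$$Z_{22}(0)=-\int U_\varepsilon''|\phi|^2dx+O(\gamma\varepsilon^4+\varepsilon^5)=[4V+o(1)]\varepsilon^4 .$$

At $\varepsilon=0$, $Z_{21}$ vanishes by parity for every $\gamma$. Its coefficient of $\lambda^2$ is therefore $O(\varepsilon^2)$, and

$$\Delta(0)=[1+o(1)]Z_{22}(0)+O(\varepsilon^5)=[4V+o(1)]\varepsilon^4 .$$

The only eigenvalues in the disk are thus $0$ and the real pair $b\lambda=\pm2\sqrt V+o(1)$. This pair describes oscillations of the soliton in the well.

### C. Large frequencies

Let $\operatorname{Re}\lambda\to\infty$. The second line of (4) gives $\|m\|_\infty\le C\|p\|_\infty/|\lambda|$. Put $\sigma=\sqrt\gamma\,s$, $\omega=2\phi/\sqrt\gamma$ and $\ell^2=2\lambda-1/\gamma$, with $\operatorname{Im}\ell>0$. Then

$$-p''-k^2p=\bar\omega\sigma+F,\qquad-\sigma''-\ell^2\sigma=\omega p+4U_\varepsilon\sigma, \tag{18}$$

where $F=P_\varepsilon p+2\psi m$ satisfies $\|F\|_1=o(\|p\|_\infty)$. Let $2\gamma\lambda\to\theta\in[0,\infty]$.

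If $\theta<1$, then $R_+$ is uniformly bounded on $L^\infty$, so $\|\bar\omega\sigma\|_1\le C\|p\|_\infty$. This gives $\|p\|_\infty\le C\|p\|_\infty/|k|$, which is impossible.

If $\theta>1$, then $\operatorname{Re}k$ and $\operatorname{Re}\ell$ are at least $c/\sqrt\gamma$. Normalize by $\|p\|_\infty=1$. The total current $J=\operatorname{Im}(\bar pp'+\bar\sigma\sigma')$ obeys

$$J'=-\operatorname{Im}\lambda\,(|p|^2+2|\sigma|^2)-\operatorname{Im}(F\bar p),$$

so $J\le\|F\|_1$ everywhere. From (18),

$$|p'-ikp|\le\int_x^\infty|\bar\omega\sigma+F|\,dx',\qquad|\sigma'-i\ell\sigma|\le\int_x^\infty|\omega p+4U_\varepsilon\sigma|\,dx' .$$

Insert these bounds into $J$, and put $\varrho=(|p|^2+|\sigma|^2)^{1/2}$. We obtain

$$\varrho(x)\le o(1)+C\int_x^\infty(|\phi|+U_\varepsilon)\varrho\,dx' .$$

Gronwall's inequality gives $\|\varrho\|_\infty\to0$, contrary to the normalization.

### D. The edge of the second-harmonic continuum

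There remains $\theta=1$. Then $2\gamma k^2\to1$ and $\gamma\ell^2\to0$. Normalize by $\sup e^{-|x|/8}|\sigma|=1$, and put $r=p+\bar\omega\sigma/k^2$. This function solves

$$-r''-k^2r=F-(\bar\omega\sigma)''/k^2 .$$

By (6), the second equation in (18), and interpolation for $\sigma'$,

$$\|(\bar\phi\sigma)''\|_1\le C\big(1+|\ell|^2+\gamma^{-1/2}\|p\|_\infty\big).$$

Therefore $\|r\|_\infty\le C\sqrt\gamma\|p\|_\infty+C\gamma(1+|\ell|^2)$. Since also $\|p-r\|_\infty\le C\sqrt\gamma$, we conclude that

$$\|p\|_\infty\le C(\sqrt\gamma+\gamma|\ell|^2),\qquad\|r\|_\infty\le C\gamma(1+|\ell|^2). \tag{19}$$

If $|\ell|\to\infty$, then (18) and (19) give $\|\sigma\|_\infty\le C(|\ell|^{-1}+\sqrt\gamma|\ell|)\to0$, a contradiction.

So $\ell\to\ell_0$. By (19), $|\omega p|\le Ce^{-|x|/2}$, and

$$\omega p=-[8+o(1)]|\phi|^2\sigma+O(\sqrt\gamma|\phi|).$$

Hence $\sigma$ converges locally in $C^1$ to a solution of

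$$-\sigma_0''+8S\sigma_0=\ell_0^2\sigma_0 . \tag{20}$$

This solution is nonzero. Otherwise $\omega p\to0$ in $H^0_{3/8}$, and the normalization would fail, by the resolvent bound if $\ell_0\ne0$ and by variation of constants if $\ell_0=0$.

For $\ell_0\ne0$, $\sigma_0$ is decaying or outgoing at both ends. The first possibility is excluded by the positivity of $-\partial_x^2+8S$, and the second by conservation of the current.

For $\ell_0=0$ we apply the matching (15) to $\sigma$, with $P$ replaced by $4U$. It reads $Y_\pm=\varepsilon M_2(\ell/\varepsilon)X_\pm$, where $M_2=f'/f$ for the potential $4U$. If $V<1/2$, this Jost function has no zeros in the closed upper half-plane (Section IV), so $M_2(\kappa)=i\kappa+O(1)$. If $V=1/2$, then $f\propto(\tanh\xi-i\kappa)e^{i\kappa\xi}$, so $M_2(\kappa)=i\kappa+i/\kappa$. In both cases $\operatorname{Re}(\varepsilon M_2)\ge-o(1)$. The asymptotes $X_\pm+Y_\pm|x|$ of $\sigma_0$ therefore satisfy

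$$\operatorname{Re}(\bar X_\pm Y_\pm)\ge0 . \tag{21}$$

Let $\sigma_e$ and $\sigma_o$ be the even and odd solutions of (20), with $\sigma_e(0)=\sigma_o'(0)=1$. For $x>0$ they are positive and convex, so their slopes $Y_e,Y_o$ are positive. Their intercepts are negative:

$$X_o=-8\int_0^\infty xS\sigma_o\,dx<0,\qquad X_e=1-8\int_0^\infty xS\sigma_e\,dx\le1-8\ln2<0 .$$

For $\sigma_0=c_e\sigma_e+c_o\sigma_o\neq0$ we thus have

$$\sum_\pm\operatorname{Re}(\bar X_\pm Y_\pm)=2|c_e|^2X_eY_e+2|c_o|^2X_oY_o<0,$$

which contradicts (21). All cases are now excluded. This proves (v), and with it (iii).

## VII. Conclusion

We have proved that system (1) has solitons at every strength of gain and loss, and spectrally stable solitons in a finite range above the $\mathcal{PT}$-symmetry breaking threshold. In the window (5) the soliton acts as a wall, and the stability threshold becomes that of the amplifying half-line. For $V=1/2$ this raises the admissible gain from $\alpha_{cr}=1.5$ to exactly $\alpha_*\in(2.58,3)$. The Kerr reduction of (1) corresponds to $\Gamma=0$. It describes the soliton profile throughout the window, but misses this stabilization.

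For the parameters $V=1/2$, $q=0$ used in [5], the narrow solitons are unstable at large $b$ whenever $\alpha>\alpha_*$, in particular for all $\alpha\ge3$. We have not decided their stability at fixed $q$ for $\alpha<\alpha_*$, nor shown that they connect to the branch computed in [5]. Nonlinear stability and explicit values of $b_0$ and $K$ also remain open.

## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] Z. H. Musslimani, K. G. Makris, R. El-Ganainy, and D. N. Christodoulides, Phys. Rev. Lett. **100**, 030402 (2008).

[3] V. V. Konotop, J. Yang, and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[4] D. A. Zezyulin and V. V. Konotop, Phys. Rev. Lett. **108**, 213906 (2012); Y. Lumer, Y. Plotnik, M. C. Rechtsman, and M. Segev, Phys. Rev. Lett. **111**, 263901 (2013); J. Yang, arXiv:1408.0687; S. Nixon and J. Yang, arXiv:1506.04445.

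[5] F. C. Moreira, F. Kh. Abdullaev, V. V. Konotop, and A. V. Yulin, Phys. Rev. A **86**, 053815 (2012); arXiv:1308.4865.

[6] F. C. Moreira, V. V. Konotop, and B. A. Malomed, arXiv:1308.4903; Y. N. Truong Vu, J. D'Ambroise, P. G. Kevrekidis, and F. Kh. Abdullaev, arXiv:1501.00519; M. Ögren, F. Kh. Abdullaev, and V. V. Konotop, arXiv:1710.01489.

[7] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).

[8] D. E. Pelinovsky, J. E. Sipe, and J. Yang, Phys. Rev. E **59**, 7250 (1999).

[9] Yu. D. Golovaty and R. O. Hryniv, arXiv:1108.5345; Yu. Golovaty, arXiv:1202.4711.

[10] Z. Ahmed, Phys. Lett. A **282**, 343 (2001); **287**, 295 (2001).

[11] O. Lopes, Electron. J. Differential Equations **2009**, No. 162. For the statement in the form used here, see R. Chen and J. Wang, arXiv:2612.05010, Theorem 1.1.

[12] T. Dohnal and P. Siegl, J. Math. Phys. **57**, 093502 (2016).

[13] A. Khare and U. P. Sukhatme, J. Phys. A **21**, L501 (1988); G. Lévai, F. Cannata, and A. Ventura, J. Phys. A **34**, 839 (2001).
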